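# Modal logics of infinitary unification type, and undecidability of unification types in a tabular intermediate logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct normal modal logics of infinitary unification type. This refutes, for modal logics, the expectation of Dzik, Kost and Wojtylak that no such logic exists. There are continuum many examples above the provability logic GL. A decidable one is the logic of the finite trees in which every child of a node of height $h$ has height at least $\lfloor h/2\rfloor$.

We also show that Cabrer's effective classification of unification problems for the implication-free fragment of intuitionistic logic cannot be extended to finitely generated varieties of Heyting algebras. In the intermediate logic of an explicit 22-point frame there are infinitary formulas, and the unification type of a formula is not computable.

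## 1. Introduction

A *unifier* of a formula $\varphi$ in a logic $L$ is a substitution $\sigma$ with $\sigma\varphi\in L$. Write $\sigma\preccurlyeq\tau$, and call $\tau$ *more general* than $\sigma$, if there is a substitution $\lambda$ with $\sigma(x)\leftrightarrow\lambda\tau(x)\in L$ for all variables $x$ of $\varphi$.

A nonempty preorder is *nullary* if some element lies below no maximal element. Otherwise, representatives of the equivalence classes of maximal elements form a minimal complete set. The preorder is then *unitary*, *finitary* or *infinitary* according as this set is a singleton, a larger finite set, or infinite.

The type of a unifiable formula is the type of its preorder of unifiers. The type of a logic is the worst type of its unifiable formulas, in the order unitary, finitary, infinitary, nullary. So a logic is infinitary when it has an infinitary formula and *no* nullary formula.

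### Previous results

Three of the four types are known to occur among modal logics. S4.3 is unitary (Dzik and Wojtylak [8]). K4, S4 and GL are finitary (Ghilardi [11]), as is intuitionistic logic [10]. K is nullary (Jeřábek [13]).

Dzik, Kost and Wojtylak [7] proved that no locally tabular intermediate logic is infinitary. On the general question they write:

> "No (modal or intermediate) logic with infinitary unification has been found so far and it is expected that no such logic exists."

Infinitary equational theories are known outside this setting, for example semigroups and a locally finite variety of Willard (see [6]). The sub-Boolean description logics $\mathcal{EL}$ and $\mathcal{FL}_0$ are infinitary if substitutions are compared on all variables, but they are nullary for the standard preorder above [1].

A finer programme asks for the type of each individual problem. Cabrer [5] carried it out for all varieties of pseudocomplemented distributive lattices. There the type of a problem can be computed from its dual poset, and it is never infinitary. Bova and Cabrer [4] classified the problems for Kleene and De Morgan algebras.

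### New results

A *gauge* is a nondecreasing function $g:\{1,2,\dots\}\to\{0,1,\dots\}$ such that
$$g(h)<h,\qquad g(h)\to\infty,\qquad h-g(h)\to\infty .$$
An example is $g(h)=\lfloor h/2\rfloor$.

The *height* of a node of a finite rooted tree is the number of edges on a longest path from it down to a leaf. A *$g$-tree* is a finite rooted tree in which every child of a node of height $h$ has height at least $g(h)$. We view it as a Kripke frame in which each node sees its proper descendants. Let $L_g$ be the logic of all $g$-trees. It is a normal extension of GL with the finite model property.

**Theorem A.** *For every gauge $g$, the logic $L_g$ has infinitary unification type. More precisely:*

1. *every unifier of every formula lies below a maximal unifier;*
2. *the formula $\Diamond x\wedge\Diamond y\to\Diamond\Diamond x$ has infinitely many pairwise inequivalent maximal unifiers.*

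*This holds both for elementary unification and for unification with parameters. There are continuum many logics $L_g$, and $L_g$ is decidable if $g$ is computable.*

**Theorem B.** *There is a 22-point poset whose intermediate logic $\Lambda$ has the following properties.*

1. *Let $\theta$ be a satisfiable sentence $\forall x\forall y\forall z\,\theta_0$, where $\theta_0$ is quantifier-free and uses equality and unary and binary relation symbols. From $\theta$ one can compute a $\Lambda$-unifiable formula $\varphi_\theta$. It is nullary (respectively, infinitary) exactly when the finite models of $\theta$, preordered by embeddability, form a nullary (respectively, infinitary) preorder.*
2. *Some formula is infinitary in $\Lambda$.*
3. *No algorithm decides whether a formula is infinitary or nullary in $\Lambda$, even under the promise that it is one of the two.*

The logic $\Lambda$ as a whole is nullary, so Theorem B is consistent with the theorem of [7]. It also differs in kind from the undecidability of unifiability in K, recently announced by Pawlowski [14]. Unifiability in $\Lambda$ is just classical satisfiability, and only the type is uncomputable.

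Sections 2 and 3 are independent.

## 2. Proof of Theorem A

We attach to each unifier an eventually constant sequence of finite sets, its profile. Every eventually constant sequence with a suitable extension property yields a unifier. We then show that any unifier can be generalized until only finitely many profiles remain above its own.

Fix a gauge $g$, and take $\Diamond$ as the primitive modality. *Atoms* are variables or parameters, and substitutions fix the parameters. Elementary unification is the case with no parameters.

A *model* is a $g$-tree with a valuation, and its height is the height of its root. Subtrees of $g$-trees are $g$-trees, and so are all finite chains. The formula
$$H_h=\Diamond^h\top\wedge\neg\Diamond^{h+1}\top$$
holds exactly at the nodes of height $h$.

For a substitution $\sigma$ and a model $M$, let $\sigma M$ be the model on the same tree in which an atom $p$ holds where $\sigma(p)$ holds in $M$. Then $\psi$ holds at a node of $\sigma M$ iff $\sigma\psi$ holds at that node of $M$. If $\sigma\preccurlyeq\tau$ via $\lambda$, then
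$$\sigma M\text{ and }\tau(\lambda M)\text{ agree on the atoms of }\varphi. \tag{1}$$

### 2.1 States and profiles

Let $\Sigma$ be a finite set of formulas closed under subformulas. A *state* is a subset of $\Sigma$. The *state of a node* consists of the members of $\Sigma$ that are true at the node or at one of its descendants. A *letter* is a truth assignment to the atoms in $\Sigma$.

For a state $b$ and a letter $a$, evaluate the formulas of $\Sigma$ by using $a$ on atoms and declaring $\Diamond\psi$ true iff $\psi\in b$. Let $\operatorname{val}(b,a)$ be the set of formulas that come out true, and put
$$\delta(b,a)=b\cup\operatorname{val}(b,a).$$
Suppose a node has letter $a$, and $b$ is the union of the states of its children. Then the members of $\Sigma$ true at the node are those in $\operatorname{val}(b,a)$, and its state is $\delta(b,a)$.

A *profile* is a sequence $S=(S_h)_{h\ge0}$ of sets of states. Profiles are compared by inclusion at every level. Put $B_0(S)=\{\varnothing\}$. For $h\geq1$, let $B_h(S)$ be the set of all unions
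$$s_1\cup\dots\cup s_k,\quad\text{where } k\ge1,\quad s_j\in S_{i_j},\quad g(h)\le i_j\le h-1,\quad i_1=h-1. \tag{2}$$
The conditions on the $i_j$ say exactly that $g$-trees of these heights, placed under a new root, form a $g$-tree of height $h$.

**Lemma 1.** *For every formula $\chi$, the set of heights of models whose root satisfies $\chi$ is finite or cofinite. If $g$ is computable, then $L_g$ is decidable.*

*Proof.* Let $\Sigma$ be the set of subformulas of $\chi$, and let $R_h$ be the set of root states of models of height $h$. Then
$$R_h=\{\delta(b,a): b\in B_h(R),\ a\text{ a letter}\}. \tag{3}$$
Put $n_0=1$, and let $n_{k+1}$ be least with $g(n_{k+1})\ge n_k$. This sequence is increasing. We prove by induction on $k$ that, for $|s|<k$, whether $s\in R_h$ does not depend on $h\ge n_k$.

The case $k=0$ is vacuous. For the step, let $|s|=k$ and consider the heights $h\ge n_{k+1}$. In any derivation of $s\in R_h$ from (2) and (3), all $s_j$ are subsets of $s$ and all $i_j$ are at least $n_k$. By induction, the existence of a derivation in which all $s_j$ are *proper* subsets of $s$ does not depend on $h$. If such a derivation exists, we are done.

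Suppose there is none, but $s\in R_h$ for some $h\ge n_{k+1}$. Take the least such $h$. Then some $s_j$ equals $s$. So $\delta(s,a)=s$ for some $a$, and $s\in R_i$ for some $i<h$. By the choice of $h$ we have $i<n_{k+1}$. Repeated use of (3) puts $s$ in every level from $i$ on. This completes the induction.

Thus $R_h$ is constant from $n_{|\Sigma|+1}$ on, and $B_h(R)$ is constant from $n_{|\Sigma|+2}$ on. The formula $\chi$ holds at the root of some model of height $h$ iff $\chi\in\operatorname{val}(b,a)$ for some $b\in B_h(R)$ and some $a$. This proves the first claim. If $g$ is computable, we can check all heights up to $n_{|\Sigma|+2}$ using (3). ∎

Now fix a formula $\varphi$, and let $\Sigma$ be its set of subformulas. Write $b\to_a s$ if $\varphi\in\operatorname{val}(b,a)$ and $\delta(b,a)=s$. Write $b\to s$ if this holds for some $a$. Note that $b\to s$ implies $b\subseteq s$.

A profile $S$ is *safe* if the following holds for every $h$, every $b\in B_h(S)$ and every truth assignment $e$ to the parameters of $\varphi$: there are a letter $a$ extending $e$ and a state $s\in S_h$ with $b\to_a s$. By induction, all levels of a safe profile are nonempty.

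For a unifier $\sigma$ of $\varphi$, let $P(\sigma)_h$ be the set of root states of the models $\sigma M$, where $M$ has height $h$.

**Lemma 2.** *Let $\sigma,\tau$ be unifiers of $\varphi$.*

- (a) *$P(\sigma)$ is safe and eventually constant.*
- (b) *For each $s\in P(\sigma)_h$ there is $b\in B_h(P(\sigma))$ with $b\to s$.*
- (c) *If $\sigma\preccurlyeq\tau$, then $P(\sigma)\subseteq P(\tau)$.*

*Proof.* Let $b\in B_h(P(\sigma))$ be as in (2). Choose models $M_j$ of height $i_j$ such that $\sigma M_j$ has root state $s_j$. Place them under a new root whose parameters are given by $e$; for $h=0$, take a single node. Call the result $M$. Since $\varphi$ holds at the root of $\sigma M$, the letter and state of that root witness safety.

Having state $s$ is expressed by a Boolean combination $\chi_s$ of the formulas $\psi\vee\Diamond\psi$, $\psi\in\Sigma$. Applying Lemma 1 to each $\sigma\chi_s$ shows that $P(\sigma)$ is eventually constant.

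For (b), take a root with state $s$, and let $b$ be the union of the states of its children. Part (c) follows from (1). ∎

### 2.2 From profiles to unifiers

The next lemma adapts Ghilardi's method of obtaining projective unifiers from an extension property [11].

We use the de Jongh–Sambin fixed point theorem [2, Chapter 8]. If $y$ occurs in $F(y)$ only in the scope of modal operators, then $\mathrm{GL}\vdash\mu\leftrightarrow F(\mu)$ for some formula $\mu$ in the other atoms of $F$. By successive elimination, the same holds for systems $y_i\leftrightarrow F_i(\bar y)$ in which all of $\bar y$ occur only in the scope of modal operators.

**Lemma 3.** *For every safe, eventually constant profile $S$ there is a unifier $\mu=\mu_S$ of $\varphi$ such that:*

- (i) *$P(\mu)\subseteq S$;*
- (ii) *$\sigma\preccurlyeq\mu$ for every unifier $\sigma$ with $P(\sigma)\subseteq S$;*
- (iii) *if $b\in B_h(P(\mu))$, $b\to s$ and $s\in S_h$, then $s\in P(\mu)_h$.*

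*Proof.* Fix an ordering of the letters. We repair a model $M$ to a model $M^*$, working from the leaves to the root.

Consider a node of height $h$ with letter $a$. Let $b$ be the union of the states of its children after their repair. Call a letter $a'$ *good* if $b\to_{a'}s$ for some $s\in S_h$. If $a$ is good, keep it. Otherwise replace it by the first good letter that agrees with $a$ on the parameters.

By induction on height, $b\in B_h(S)$, so safety provides such a letter. Hence $\varphi$ holds throughout $M^*$, and each node of height $h$ in $M^*$ has its state in $S_h$.

Next we show that a substitution performs the repair. Let $S_h$ be constant for $h\ge n$. Let $\bar x$ be the variables of $\varphi$, and let new variables $\bar y$ stand for their repaired values. The repaired value of $x_i$ at a node is a fixed Boolean function of the truth values at that node of:

- the atoms of $\varphi$;
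- the formulas $H_0,\dots,H_{n-1}$;
- the formulas $\Diamond\psi[\bar y/\bar x]$, for $\psi\in\Sigma$.

Indeed, these determine $a$, $S_h$ and $b$ respectively. So the repair is described by a system $y_i\leftrightarrow F_i$ in which $\bar y$ occur only under $\Diamond$. On a finite tree this system has a unique solution, by induction on height. The fixed point theorem gives formulas $\mu(x_i)$ defining the solution. Let $\mu$ fix all other variables. Then $\mu M=M^*$ for every $M$, so $\mu$ is a unifier and (i) holds.

If $P(\sigma)\subseteq S$, induction on height shows that the repair changes nothing in a model $\sigma M$. So $\mu(\sigma M)=\sigma M$ for all $M$. This says that
$$\sigma\mu(x)\leftrightarrow\sigma(x)\in L_g\quad\text{for every variable }x, \tag{4}$$
which proves (ii).

For (iii), let $b\to_a s$. Take models whose repairs realize the states in the union (2) for $b$, and place them under a new root with letter $a$. The repair keeps $a$, so the root receives state $s$. ∎

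### 2.3 Maximal unifiers exist

Let $q=2^{|\Sigma|}$ be the number of states. Since $h-g(h)\to\infty$, we have $g(i+q)\le i$ for all large $i$. The next lemma says that whatever occurs at one such level can be allowed at all later levels.

**Lemma 4.** *Let $T$ be a safe profile, and suppose $g(i+q)\le i$. There is a safe, eventually constant profile $S$ with $S_h=T_h$ for $h\le i$, and $S_h\supseteq T_i$ for $h\ge i$.*

*Proof.* Write $T[i,j]=T_i\cup\dots\cup T_j$. The $q+1$ sets $T[i,i]\subseteq\dots\subseteq T[i,i+q]$ are nonempty and have at most $q$ elements. So $T[i,m]=T[i,m+1]$ for some $m$ with $i\le m<i+q$. Define
$$S_h=T_h\quad(h\le i),\qquad S_h=T[i,\min(h,m)]\quad(h\ge i).$$
Only safety at the levels $h>i$ needs proof.

Let $b=s_1\cup\dots\cup s_k\in B_h(S)$, as in (2). For each $j$ we can choose $l_j$ with $s_j\in T_{l_j}$ and
$$g(h)\le l_j<i\qquad\text{or}\qquad i\le l_j\le\min(h-1,m).$$
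Since $i_1=h-1\ge i$, we can choose $l_1$ of the second kind. Put $l=\max_j l_j$, so that $i\le l\le\min(h-1,m)$.

As $g$ is nondecreasing, $g(l+1)\le g(h)$ and $g(l+1)\le g(i+q)\le i$. Hence every $l_j$ lies between $g(l+1)$ and $l$, and one of them equals $l$. Reordering the union shows that $b\in B_{l+1}(T)$.

For each assignment to the parameters, safety of $T$ now gives a transition from $b$ into $T_{l+1}$. Finally,
$$T_{l+1}\subseteq T[i,\min(h,m+1)]=S_h.$$
So $S$ is safe. ∎

**Proof of Theorem A(1).** For a unifier $\tau$, let $P_\infty(\tau)$ be the eventual value of $P(\tau)$. Given a unifier $\sigma$, choose $\tau\succcurlyeq\sigma$ for which $A=P_\infty(\tau)$ is maximal under inclusion. This is possible because there are only finitely many states.

Choose $n_0\geq 1$ such that $P(\tau)_i=A$ and $g(i+q)\le i$ for all $i\ge n_0$. Choose $n_1<n_2<\cdots$ with $g(n_{k+1})\ge n_k$.

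*Claim. If $\rho\succcurlyeq\tau$, then $P(\rho)_h=A$ for all $h\ge n_{|\Sigma|+1}$.*

Put $T=P(\rho)$, so that $T\supseteq P(\tau)$. If the claim fails, there are $s$ and $i$ with
$$s\in T_i\setminus A,\qquad i\ge n_{|s|+1}.$$
Choose such a pair with $|s|$ least.

By Lemma 2(b), $b\to s$ for some $b=s_1\cup\dots\cup s_k\in B_i(T)$. Each $s_j$ is a subset of $s$, and it occurs in $T$ at a level at least $g(i)\ge n_{|s|}$. By the minimality of $|s|$, each $s_j$ either equals $s$ or belongs to $A$. Therefore
$$b=s,\quad\text{or}\quad b\text{ is the union of a nonempty family of members of }A. \tag{5}$$

Apply Lemma 4 to $T$ and $i$ to obtain $S$, and put $\mu=\mu_S$. For $h\le i$ we have $P(\tau)_h\subseteq T_h=S_h$. For $h>i$ we have $P(\tau)_h=A\subseteq T_i\subseteq S_h$. So $\tau\preccurlyeq\mu$, by Lemma 3(ii).

By induction on $h$, Lemmas 2(b) and 3(iii) give $T_h\subseteq P(\mu)_h$ for all $h\le i$. In particular, $s\in P(\mu)_i$. Also $s\in S_h$ for all $h\ge i$. Now consider the two cases of (5).

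- If $b=s$, then $s\to s$. Repeated use of Lemma 3(iii) gives $s\in P(\mu)_h$ for all $h\ge i$.
- Otherwise, $b\in B_h(P(\tau))\subseteq B_h(P(\mu))$ for all large $h$. Lemma 3(iii) gives $s\in P(\mu)_h$ for all large $h$.

In both cases $P_\infty(\mu)\supseteq A\cup\{s\}$, contrary to the choice of $\tau$. This proves the claim.

By the claim, the unifiers above $\tau$ have only finitely many profiles. Choose $\rho\succcurlyeq\tau$ whose profile $S$ is maximal among these. Then $\sigma\preccurlyeq\rho\preccurlyeq\mu_S$. If $\nu\succcurlyeq\mu_S$, then $P(\nu)=S$ by Lemma 2(c) and maximality, so $\nu\preccurlyeq\mu_S$ by Lemma 3(ii). Thus $\mu_S$ is a maximal unifier above $\sigma$. ∎

### 2.4 An infinitary formula

**Proof of Theorem A(2).** Let $\varphi$ be $\Diamond x\wedge\Diamond y\to\Diamond\Diamond x$. For a unifier $\tau$, define:

- $I(\tau)$, the set of heights of models whose root satisfies $\tau(x\wedge\neg\Diamond x)$;
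- $J(\tau)$, the set of heights of models whose root satisfies $\tau(y\wedge\neg\Diamond x)$.

By (1), both sets can only grow when $\tau$ is generalized.

These sets are disjoint. Otherwise, place two witnessing models of the same height under a new root. The result is a model whose root satisfies $\tau(\Diamond x\wedge\Diamond y\wedge\neg\Diamond\Diamond x)$, which is impossible. By Lemma 1, one of $I(\tau)$ and $J(\tau)$ is therefore finite.

For each $i$, choose $j(i)>i$ with $g(j(i)+1)>i$. Define
$$\sigma_i(x)=x\wedge H_i,\qquad \sigma_i(y)=H_{j(i)}.$$
A node satisfying $\sigma_i(\Diamond x\wedge\Diamond y)$ has height at least $j(i)+1$, so all its children have height greater than $i$. A descendant satisfying $\sigma_i(x)$ is therefore not a child, and the node satisfies $\sigma_i(\Diamond\Diamond x)$. Thus $\sigma_i$ is a unifier.

A chain on which $x$ is true everywhere shows that $i\in I(\sigma_i)$. A chain on which $x$ is false everywhere shows that $j(i)\in J(\sigma_i)$. If one unifier $\tau$ lay above infinitely many $\sigma_i$, both $I(\tau)$ and $J(\tau)$ would be infinite, which we have excluded.

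By part (1), each $\sigma_i$ lies below a maximal unifier. Hence there are infinitely many inequivalent maximal unifiers. ∎

**The remaining assertions.** Decidability is part of Lemma 1. For $i<h$,
$$H_h\wedge\Diamond(x\wedge H_i)\to\Diamond\Diamond x\ \in\ L_g\quad\Longleftrightarrow\quad i<g(h).$$
Indeed, if $i<g(h)$, no child of a node of height $h$ has height $i$. If $i\ge g(h)$, place chains of heights $h-1$ and $i$ under a new root, and make $x$ true only at the root of the second chain.

So distinct gauges give distinct logics. There are continuum many gauges: take $g(1)=0$, $g(2k)=k$ and any $g(2k+1)\in\{k,k+1\}$ for $k\ge1$. This completes the proof of Theorem A. ∎

**Remark.** By (4), the minimal complete sets formed from the maximal unifiers $\mu_S$ above remain minimal and complete when substitutions are compared on all variables. So Theorem A also holds for the unrestricted preorder studied in [1].

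## 3. Proof of Theorem B

### 3.1 The frame and its unification problems

All posets are finite. Write ${\uparrow}x$ for the upset generated by $x$, and put ${\Uparrow}x={\uparrow}x\setminus\{x\}$. A *p-morphism* is a map $u$ with $u({\uparrow}x)={\uparrow}u(x)$ for all $x$. The *depth* of $x$ is the size of a longest chain in ${\uparrow}x$. The depth of an upset is the greatest depth of its points. A p-morphism never increases depth.

Define a poset $Q$ as follows, with $i,j\in\{1,2,3\}$ and $i<j$ in double subscripts.

| Points | Immediate successors | Depth |
|---|---|---|
| $a_i,\ m_i,\ m_i'$ | none | 1 |
| $f_i$ | $m_i,\ m_i'$ | 2 |
| $d_{ij}$ | $a_i,\ a_j$ | 2 |
| $e_i$ | $a_i,\ f_i$ | 3 |
| $t_{ij}$ | $e_i,\ e_j,\ d_{ij}$ | 4 |
| $r$ | $t_{12},\ t_{13},\ t_{23}$ | 5 |

It has 22 points. Let $\Lambda$ be its intermediate logic. We record two facts about comparability graphs: each ${\Uparrow}t_{ij}$ is connected, and each ${\Uparrow}p$, $p\in Q$, has at most two components.

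An upset $U$ of a poset $X$ is *admissible* if it is a p-morphic image of ${\Uparrow}p$ for some $p\in Q$. A *filler* of $U$ is a point $x$ with ${\uparrow}x=U\cup\{x\}$. Thus either ${\Uparrow}x=U$, or $x$ is the least point of $U$. A p-morphism sends admissible sets to admissible sets, and it sends fillers of a set to fillers of its image.

Finite Heyting algebras are dual to finite posets with p-morphisms. By Jónsson's lemma, $X$ validates $\Lambda$ iff each ${\uparrow}x$ is a p-morphic image of some ${\uparrow}p$. Choosing $p$ maximal among the preimages of $x$, we see that this holds iff each ${\Uparrow}x$ is admissible. Call such an $X$ a *$\Lambda$-poset*. Call it *saturated* if, in addition, every admissible upset has a filler.

The following is an instance of the description of projective algebras by extension properties; compare [12].

**Lemma 5.** *The duals of the finitely generated projective $\Lambda$-algebras are exactly the saturated posets.*

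*Proof.* Let $X_k$ be the dual of the free $\Lambda$-algebra on $k$ generators, which is finite. For a $\Lambda$-poset $X$, the p-morphisms $X\to X_k$ correspond to $k$-tuples of upsets of $X$. Upsets of ${\Uparrow}p$ are also upsets of ${\uparrow}p$. So every p-morphism ${\Uparrow}p\to X_k$ extends to ${\uparrow}p$. Hence $X_k$ is saturated, and so are its retracts.

Conversely, a saturated $X$ embeds as an upset in some $X_k$. Extend the identity of $X$ to a retraction, treating the points in order of increasing depth. Each new point $x$ is sent to a filler of the image of ${\Uparrow}x$. ∎

From a $\Lambda$-poset $Y$ one can compute a formula that presents its algebra of upsets: use one variable for each upset, and write down the operation tables.

Ghilardi's theorem [9] says that the unifiers of a formula form a preorder equivalent to that of the homomorphisms from the presented algebra to finitely generated projective algebras. So we may work with the following notions. A *unifier of $Y$* is a p-morphism $u:Z\to Y$ with $Z$ saturated. We have $u\preccurlyeq u'$ iff $u=u'w$ for some p-morphism $w$.

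### 3.2 Encoding a sentence

Fix $\theta$ as in Theorem B(1). From now on, a *model* is a finite nonempty model of $\theta$.

For elements $\alpha,\beta$ of a structure, let $\operatorname{tp}(\alpha,\beta)$ be the set of atomic formulas in $x,y$ that they satisfy, including equalities. Let $C$ be the finite set of all possible such types; we call them *colours*. Let $C_=$ consist of the colours containing $x=y$. Put
$$\mathcal T=\{(\operatorname{tp}(\alpha,\beta),\operatorname{tp}(\alpha,\gamma),\operatorname{tp}(\beta,\gamma)):\alpha,\beta,\gamma\text{ are elements of a model}\}.$$
This set is computable, since models with at most three elements suffice. For $(\kappa_1,\kappa_2,\kappa_3)\in\mathcal T$ we have
$$\kappa_3\in C_=\ \Rightarrow\ \kappa_1=\kappa_2,\qquad\quad \kappa_1\in C_=\ \Rightarrow\ \kappa_2=\kappa_3. \tag{6}$$

We build a poset $Y$ in layers. Start with seven maximal points $A,M_i,M_i'$ $(i=1,2,3)$. For $k=1,2,3,4$ in turn, consider each admissible upset $U$ of depth $k$, and add one point $y$ with ${\Uparrow}y=U$. In particular, this creates points $N,F_i,E_i$ with
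$${\Uparrow}N=\{A\},\qquad{\Uparrow}F_i=\{M_i,M_i'\},\qquad{\Uparrow}E_i={\uparrow}\{A,F_i\}.$$
We make two exceptions to the rule of adding one point.

- **(Y1)** Let $i<j$. For $U={\uparrow}\{E_i,E_j\}$, add one point for each colour in $C_=$. For $U={\uparrow}\{E_i,E_j,N\}$, add one point for each colour in $C$. Call all these coloured points *$ij$-points*.
- **(Y2)** Suppose $U={\uparrow}\{y_{12},y_{13},y_{23}\}$, where $y_{ij}$ is an $ij$-point and the triple of their colours is not in $\mathcal T$. Call $U$ *forbidden*, and add no point.

Then $Y$ is a $\Lambda$-poset, and an admissible upset of $Y$ has a filler iff it is not forbidden. Let $\varphi_\theta$ be the formula associated with $Y$.

Let $u:Z\to Y$ be a p-morphism from a $\Lambda$-poset. Let $V$ be the set of maximal points of $Z$ that are sent to $A$. We use the following terms.

- An *$i$-handle* is a point $z$ such that $u$ maps ${\uparrow}z$ bijectively onto ${\uparrow}E_i$. Its *base* is the point of ${\uparrow}z$ sent to $A$. The base lies in $V$.
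- A *link* between $v,v'\in V$ is a filler of $\{v,v'\}$. Its image is $A$ or $N$. Note that $v$ is a link between $v$ and $v$.
- For $i<j$, an *$ij$-configuration over $(v,v')$* is a set ${\uparrow}\{z,z',d\}$. Here $z$ is an $i$-handle with base $v$, $z'$ is a $j$-handle with base $v'$, and $d$ is a link between $v$ and $v'$.
- An *$ij$-gadget over $(v,v')$* is a filler of such a configuration.

A configuration is admissible, being an image of ${\Uparrow}t_{ij}$. It determines $z$ and $z'$, and hence $(v,v')$. Its image is one of the two sets in (Y1), and neither has a least point. So an $ij$-gadget is sent to an $ij$-point, whose colour we call the *colour of the gadget*. If $u(d)=A$, this colour lies in $C_=$.

**Lemma 6.** *Let $U\subseteq Z$ be admissible.*

- (a) *If $u(U)$ is ${\uparrow}\{E_i,E_j\}$ or ${\uparrow}\{E_i,E_j,N\}$, then $U$ is an $ij$-configuration.*
- (b) *Suppose $u(U)={\uparrow}\{y_{12},y_{13},y_{23}\}$, where $y_{ij}$ is an $ij$-point. Then there are $v_1,v_2,v_3\in V$ such that each $y_{ij}$ is the image of an $ij$-gadget over $(v_i,v_j)$.*

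*Proof.* Write $U=h({\Uparrow}p)$ with $h$ a p-morphism. First suppose that $uh(e_l)=E_i$. Both ${\uparrow}e_l$ and ${\uparrow}E_i$ have five points, so $uh$ is an isomorphism between them. Hence $h(e_l)$ is an $i$-handle with base $h(a_l)$.

(a) Since $u(U)$ has depth 3, $p$ is $r$ or some $t_{kl}$. If $p=t_{kl}$, depth forces $uh$ to send $e_k,e_l$ to $E_i,E_j$ in some order. Also $h(d_{kl})$ is a link between the two bases. So $U$ is an $ij$-configuration.

Suppose $p=r$. Let $p'$ be maximal among the points that $uh$ sends to $E_i$. Then $uh({\Uparrow}p')={\Uparrow}E_i$, which is disconnected and has depth 2. So $p'$ is one of $e_1,e_2,e_3$. Likewise, another of these three points is sent to $E_j$. Some $t_{kl}$ lies below both. But $E_i$ and $E_j$ have no common lower bound in $u(U)$, a contradiction.

(b) Depth forces $p=r$, and it forces $uh$ to map the three points $t_{kl}$ bijectively to the three points $y_{ij}$. After applying an automorphism of $Q$, we may assume $uh(t_{ij})=y_{ij}$. Depth then gives $\{uh(e_i),uh(e_j)\}=\{E_i,E_j\}$ for all $i<j$. Hence $uh(e_i)=E_i$ for every $i$. Take $v_i=h(a_i)$ and the gadgets $h(t_{ij})$. ∎

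### 3.3 Unifiers and models

Call a unifier *full* if its image contains all seven maximal points of $Y$. Every unifier above a full unifier is full.

**Lemma 7.** *Let $u:Z\to Y$ be a full unifier. There are a model $\mathfrak A(u)$ and a surjection $v\mapsto[v]$ from $V$ onto it with the following property: gadgets exist over every pair $(v,v')$, and all of them have colour $\operatorname{tp}([v],[v'])$. If $u\preccurlyeq u'$, then $\mathfrak A(u)$ embeds in $\mathfrak A(u')$.*

*Proof.* Every maximal point of $Y$ has a maximal preimage. Take maximal preimages $m,m'$ of $M_i,M_i'$, and a filler $f$ of $\{m,m'\}$. For $v\in V$, take a filler $z$ of ${\uparrow}\{v,f\}$. Necessarily $u(f)=F_i$ and $u(z)=E_i$. So $z$ is an $i$-handle with base $v$. By saturation, links exist between any two points of $V$, and every configuration has a filler.

For an $i$-handle $z$ and a $j$-handle $z'$, let $\Gamma_{ij}(z,z')$ be the nonempty set of colours of gadgets on these handles. It meets $C_=$ if the handles have the same base.

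Let $z_i$ be an $i$-handle for $i=1,2,3$, and choose a gadget on each pair. The three gadgets generate a p-morphic image of ${\Uparrow}r$. This set has a filler in $Z$, so its image in $Y$ is not forbidden. Thus
$$\Gamma_{12}(z_1,z_2)\times\Gamma_{13}(z_1,z_3)\times\Gamma_{23}(z_2,z_3)\subseteq\mathcal T. \tag{7}$$

Let $z_1,z_3$ have bases $v,v'$. By (6) and (7):

- if $z_2$ has base $v'$, every colour in $\Gamma_{12}(z_1,z_2)$ equals every colour in $\Gamma_{13}(z_1,z_3)$;
- if $z_2$ has base $v$, every colour in $\Gamma_{13}(z_1,z_3)$ equals every colour in $\Gamma_{23}(z_2,z_3)$.

So $\Gamma_{13}(z_1,z_3)$ is a singleton. The first statement shows that it does not depend on the choice of $z_3$ with base $v'$. The second shows that it does not depend on the choice of $z_1$ with base $v$. It follows that all gadgets over $(v,v')$, for all $i<j$, have the same colour $c(v,v')$. Moreover,
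$$c(v,v)\in C_=,\qquad (c(v,v'),c(v,v''),c(v',v''))\in\mathcal T. \tag{8}$$

Put $v\approx v'$ if $c(v,v')\in C_=$. Apply (8) with $v''=v$. It shows that $c(v,v')$, $c(v,v)$ and $c(v',v)$ have the form $\operatorname{tp}(\alpha,\beta)$, $\operatorname{tp}(\alpha,\alpha)$ and $\operatorname{tp}(\beta,\alpha)$. In particular, $\approx$ is symmetric. By (6) and (8), $c$ respects $\approx$ in each argument, so $\approx$ is an equivalence relation.

These facts say that there is a structure $\mathfrak A(u)$ on $V/{\approx}$ with $\operatorname{tp}([v],[v'])=c(v,v')$. By (8), each of its triples satisfies the same atomic formulas as some triple in a model. So $\mathfrak A(u)\models\theta$.

Finally, if $u=u'w$, then $w$ preserves handles, links, gadgets and their colours. Hence $[v]\mapsto[w(v)]$ is a well-defined embedding. ∎

**Lemma 8.** *For every model $\mathfrak B$ there is a full unifier $\pi_{\mathfrak B}$ with $\mathfrak A(\pi_{\mathfrak B})\cong\mathfrak B$. Moreover, $u\preccurlyeq\pi_{\mathfrak B}$ for every full unifier $u$ such that $\mathfrak A(u)$ embeds in $\mathfrak B$.*

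*Proof.* We build $\pi:Z_{\mathfrak B}\to Y$ in layers. The maximal points are the elements of $\mathfrak B$, which are sent to $A$, and the six points $M_i,M_i'$, which are sent to themselves.

For $k=1,2,3,4$ in turn, consider each admissible upset $U$ of depth $k$ and each filler $y$ of $\pi(U)$. Add a point $(U,y)$, with ${\Uparrow}(U,y)=U$ and $\pi(U,y)=y$, provided that:

- **(Z1)** if $U$ consists of two distinct elements of $\mathfrak B$, then $y=N$;
- **(Z2)** if $U$ is a configuration over $(\alpha,\beta)$, then $y$ has colour $\operatorname{tp}(\alpha,\beta)$.

This defines a $\Lambda$-poset $Z_{\mathfrak B}$ and a p-morphism $\pi$.

*Saturation.* Let $U$ be nonempty and admissible. By (Z2), every gadget over $(\alpha,\beta)$ has colour $\operatorname{tp}(\alpha,\beta)$. By Lemma 6(b), $\pi(U)$ is therefore not forbidden, and so it has a filler.

We check that the filler can be chosen to meet the two conditions. In (Z1), $N$ is a filler of $\{A\}$. In (Z2) with $\alpha=\beta$, the required colour lies in $C_=$, so it is available for both sets in (Y1). In (Z2) with $\alpha\ne\beta$, the link is sent to $N$ by (Z1), so every colour is available. Hence some point $(U,y)$ was added.

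Thus $\pi_{\mathfrak B}=\pi$ is a full unifier, and (Z2) gives $\mathfrak A(\pi)\cong\mathfrak B$.

*Lifting.* Let $u:Z\to Y$ be full, and let $\iota:\mathfrak A(u)\to\mathfrak B$ be an embedding. We define a depth-preserving p-morphism $w:Z\to Z_{\mathfrak B}$ with $\pi w=u$, by induction on depth.

Put $w(v)=\iota[v]$ for $v\in V$, and $w(x)=u(x)$ for the other maximal points $x$. For nonmaximal $x$, put
$$w(x)=(U,u(x)),\qquad\text{where }U=w({\Uparrow}x).$$
By induction, $U$ is admissible and has the same depth as ${\Uparrow}x$. Also $u(x)$ is a filler of $\pi(U)=u({\Uparrow}x)$. It remains to check (Z1) and (Z2).

Suppose $U$ consists of two distinct elements of $\mathfrak B$. Then ${\Uparrow}x$ is an admissible antichain, so it has at most two points. Hence $x$ is a link between points $v,v'$ with $[v]\ne[v']$. If $u(x)=A$, a gadget using this link would have its colour in $C_=$, contrary to Lemma 7. So $u(x)=N$.

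Suppose $U$ is an $ij$-configuration over $(\alpha,\beta)$. By Lemma 6(a), ${\Uparrow}x$ is an $ij$-configuration over some pair $(v,v')$. Its handles are sent to those of $U$, so $\alpha=\iota[v]$ and $\beta=\iota[v']$. By Lemma 7, $u(x)$ has colour $\operatorname{tp}([v],[v'])=\operatorname{tp}(\alpha,\beta)$. ∎

**Proof of Theorem B(1).** By Lemmas 7 and 8, every full unifier $u$ lies below $\pi_{\mathfrak A(u)}$, and
$$u\preccurlyeq\pi_{\mathfrak B}\quad\Longleftrightarrow\quad\mathfrak A(u)\text{ embeds in }\mathfrak B.$$
So the classes of maximal full unifiers correspond bijectively to the isomorphism classes of maximal models. Also, a full unifier $u$ lies below a maximal unifier iff $\mathfrak A(u)$ embeds in a maximal model.

It remains to handle the other unifiers. For a maximal point $s$ of $Y$, put $Y_s=\{y:y\not\le s\}$. Forbidden sets contain all seven maximal points, so the upset $Y_s$ is saturated. A unifier that is not full factors through one of the seven inclusions $Y_s\to Y$. Hence at most seven classes of maximal unifiers are not full.

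If $u$ lies below no full unifier, choose an inclusion that is maximal among those of the seven lying above $u$. It is a maximal unifier. So the unifiers that are not full affect neither nullarity nor infinitarity. ∎

### 3.4 Infinitary formulas and undecidability

**Proof of Theorem B(2).** Let $\theta_<$ say that $<$ is a strict linear order, and that for all $x,y,z$:
$$\begin{aligned}
&\mathrm{Next}(x,y)\to x<y\wedge\neg(x<z\wedge z<y),\\
&\mathrm{First}(x)\to\neg(y<x),\qquad \mathrm{Last}(x)\to\neg(x<y).
\end{aligned}$$
Call a model *closed* if its least element satisfies First, its greatest element satisfies Last, and all consecutive pairs satisfy Next. A closed model has no proper extension, and there are closed models of every positive size.

Every model embeds in a closed one. Insert a new element between each consecutive pair that does not satisfy Next. Add a new least element if none satisfies First, and a new greatest element if none satisfies Last. Then make Next, First and Last true wherever closedness requires. This changes no relation among the old elements.

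So the models form an infinitary preorder, and part (1) applies. ∎

**Proof of Theorem B(3).** We use a classical theorem. Finite satisfiability is undecidable for sentences
$$\psi=\forall x\,\exists y\,\forall z\ \eta(x,y,z),$$
where $\eta$ is quantifier-free and has only unary and binary relation symbols. Indeed, Kahr's class $[\forall\exists\forall,(\omega,1)]$ is a conservative reduction class [3, §3.1].

Given $\psi$, take its symbols to be distinct from those of $\theta_<$. Add new unary symbols $D,W$ and new binary symbols $S,K$. Let $\theta$ be $\theta_<$ together with the universal closures of
$$\begin{aligned}
&S(x,y)\to D(x)\wedge D(y),\\
&S(x,y)\wedge S(x,z)\to y=z,\\
&S(x,y)\wedge D(z)\to\eta(x,y,z),\\
&\mathrm{Last}(z)\wedge S(x,y)\to\big((K(z,x)\leftrightarrow K(z,y))\leftrightarrow\neg W(x)\big).
\end{aligned}$$
The last axiom applies when $z$ satisfies Last. It says that the truth value of $K(z,\cdot)$ changes along an $S$-edge $(x,y)$ exactly when $W(x)$ holds.

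There are closed models of $\theta$ of every positive size, with $S$ empty. All closed models are maximal.

*Suppose $\psi$ has no finite model.* The elements of a directed $S$-cycle in a model of $\theta$ would form a model of $\psi$. So in every model of $\theta$, the relation $S$ is a partial function with no cycles, including loops.

Close the order as in the proof of part (2), keeping the new elements out of $D$ and $S$. If a new element $z$ satisfying Last is added, we must define $K(z,\cdot)$. Make it false where $S$ is undefined, and propagate its values backwards along $S$ as the last axiom requires. Thus every model embeds in a closed model, and $\varphi_\theta$ is infinitary.

*Suppose $\psi$ has a finite model.* Choose a Skolem function for $y$, and restrict the structure to one cycle of this function. Let $S$ be the graph of the function. Let $D$ hold everywhere, and let $W$ hold at exactly one element. Choose any linear order, and leave Next, First, Last and $K$ empty. This is a model $\mathfrak B$ of $\theta$.

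No extension of $\mathfrak B$ has an element $z$ satisfying Last, because $K(z,\cdot)$ would change value exactly once around the cycle. So every extension of $\mathfrak B$ can be extended further, by a new greatest element that takes part in no relation except $<$. Hence $\mathfrak B$ embeds in no maximal model, and $\varphi_\theta$ is nullary.

Since $\varphi_\theta$ is computable from $\psi$, this proves part (3). ∎

## 4. Questions left open

Theorem A refutes the expectation of [7] for modal logics. We have not settled it for intermediate logics: Theorem B produces infinitary formulas, but in a logic that also has nullary ones. We also leave open whether an infinitary modal logic can be finitely axiomatizable, and whether one can extend S4.
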